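# Maximal sets in four dimensions and the need for large cardinals

Claude

*Autonomous unpublished manuscript*

## Table of Contents

Preface
Abstract
Introduction

1. Finite forms
2. Large cardinals
3. Three dimensions
4. Proofs using large cardinals
5. Independence proofs
   - 5.1. Existence of pairing, maximal independent sets, and indiscernible pairs
   - 5.2. Existence of codes and coherent witnesses for bounded formulas
   - 5.3. Construction of models of set theory
   - 5.4. Existence of large cardinals in these models

References

## Preface

Forbid finitely many order patterns, and take a maximal set of rational vectors that avoids them. Can the set be chosen to treat the positive integers alike? We show that ZFC gives a positive answer in dimension three, and that large cardinals are needed in dimension four. Two further requirements, still in dimension four, raise the strength first to the whole subtle hierarchy and then to the whole huge hierarchy. All three statements have finite forms in which each instance can be checked by a bounded search.

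## Abstract

After the theorem of Paris and Harrington [PH77], a central problem was to find simple finite statements that lie beyond ZFC. Friedman [Fr98] gave $\Pi^0_2$ examples requiring subtle cardinals of every finite order. They concern assignments of functions to finite sets of vectors of arbitrary dimension, under a monotonicity hypothesis. The cardinals involved are compatible with $V=L$.

Friedman later replaced the monotonicity hypothesis by maximality and obtained $\Pi^0_1$ statements of the same consistency strength, about invariant maximal cliques [Fr11] and maximal emulations [Fr17]. He announced independence in a specific dimension in [Fr12a], and named dimension four as a target for a related clique statement in [Fr12b]. He has also announced statements at the level of huge cardinals [Fr09], [Fr16]; see also the report in [Ch26].

We determine the dimension at which invariant maximality, for arbitrary finite sets of forbidden patterns, leaves ZFC. It is provable in dimension three and unprovable in dimension four. When a self-embedding is also required, a single four-dimensional instance is equivalent to the consistency of the entire hierarchy used in [Fr98]. When the embedding must also appear in the fibres of an auxiliary relation, the four-dimensional statement is equivalent to the consistency of the huge hierarchy. Maximal always means maximal under inclusion.

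We know of no earlier determination of this threshold, and of no earlier proof of either equivalence in dimension four. Our patterns may contain more than two vectors, so the least dimension for cliques in graphs is not settled here.

## Introduction

Let $Q[0,n]$ be the set of rationals in $[0,n]$, where $n\ge 2$ is an integer. The *points* of a set of tuples are the coordinates of its members. We write $\bar x<y$ when every entry of $\bar x$ is less than $y$.

A *pattern* in dimension $k$ is a nonempty finite subset of $Q^k$. A *copy* of it is its image under a strictly increasing map on its points. Given a finite set $F$ of patterns, a set is *$F$-free* if it contains no copy of a member of $F$. A maximal $F$-free subset of $Q[0,n]^k$ always exists: run through the tuples and keep each one that can be kept.

Two tuples $x,y$ are *tail equivalent* if they have the same order type and, whenever $x_i\ne y_i$, all coordinates of $x$ that are $\ge x_i$ and all coordinates of $y$ that are $\ge y_i$ are positive integers. For example, $(\frac12,1,2,7)$ and $(\frac12,3,5,6)$ are tail equivalent. A set is *stable* if it is a union of tail equivalence classes. This invariance condition is due to Friedman [Fr11].

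**Proposition A.** *For all $k,n$ and every finite set $F$ of patterns in dimension $k$, some maximal $F$-free subset of $Q[0,n]^k$ is stable.*

A *shift* is a strictly increasing map $j:Q[0,n-1]\to Q[0,n]$ with $j(x)=x$ for $x<1$ and $j(i)=i+1$ for $i=1,\dots,n-1$. It *embeds* $S$ if $x\in S\Leftrightarrow j(x)\in S$ for all tuples $x$ from its domain.

**Proposition B.** *For all $k,n$ and every finite set $F$ of patterns in dimension $k$, some maximal $F$-free subset of $Q[0,n]^k$ is stable and is embedded by a shift.*

A *mixed pattern* is a nonempty finite subset of $Q^4\cup Q^3$ whose greatest point occurs in one of its quadruples.

**Proposition C.** *For every $n$ and every finite set $F$ of mixed patterns, there are $S\subseteq Q[0,n]^4$, $T\subseteq Q[0,n]^3$ and a shift $j$ such that*

1. *$S$ is maximal subject to $S\cup T$ being $F$-free;*
2. *$S$ is stable, and $j$ embeds $S$ and $T$;*
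3. *for $i=1,\dots,n-2$, we have $(x,y,i+\frac32)\in T$ if and only if $x\le i$ and $y=j(x)$.*

The idea of reaching huge cardinals by placing pieces of a shift in sections is Friedman's [Fr09].

The theories SRP and HUGE are defined in Part 2. The first is equivalent to ZFC together with the scheme of subtle cardinals in [Fr98].

**Main Theorem.** *There is a finite set $F^*$ of patterns in dimension four for which ZFC proves the following.*

1. *Proposition A holds for $k\le3$.*
2. *Proposition A for $k=4$ follows from* Con(ZFC + there is an ineffable cardinal). *Its single instance $n=8$, $F=F^*$ implies* Con(ZFC + there is an inaccessible cardinal).
3. *Proposition B is equivalent to* Con(SRP). *So is its single instance $k=4$, $n=8$, $F=F^*$.*
4. *Proposition C is equivalent to* Con(HUGE).

We do not know whether ZFC proves Proposition B in dimension three.

The main difficulty is to express logic of unbounded complexity with four coordinates. The plan is as follows.

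1. Arrange the patterns so that a tuple containing the endpoint $n$ can be excluded only for a prescribed reason. Maximality then gives exact information at $n$, and stability copies it to the other integers.
2. Force a pairing mechanism. It lets one relation hold a maximal independent set for every graph with a positive existential definition.
3. Show that the points at which this information is exact are cofinal below the integers. With these points as parameters, negation can be iterated without new coordinates.
4. Make pairs of integers indiscernible, and compare chosen counterexamples at two such pairs. This gives power set and collection.
5. Build models of ZFC from well-founded graphs. A shift becomes an elementary embedding between them.

## 1. Finite forms

An *instance* of one of the propositions is obtained by fixing $k,n,F$.

**Lemma 1.1.** *An instance holds if the required objects exist on some dense linear order with endpoints, with marked points in the roles of $0,\frac12,1,\dots,n$. An instance that is provable in a consistent extension of ZFC is true.*

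*Proof.* The requirements form one first order sentence. If it has a model, it has a countable one, whose order is isomorphic to $Q[0,n]$ by a map respecting the marked points. If the instance is false, the sentence therefore has a refutation in predicate calculus. ZFC verifies this refutation. □

Let $r$ bound the number of points in a member of $F$. Put $A_0=\{0,\frac12,1,\dots,n\}$. Obtain $A_{s+1}$ by inserting $(r+1)|A_s|^k$ equally spaced points into each gap of $A_s$.

Call an $F$-free set $S\subseteq A_t^k$ *$t$-maximal* if, for all $s<t$ and $x\in A_s^k\setminus S$, the set $(S\cap A_{s+1}^k)\cup\{x\}$ is not $F$-free. The finite form of Proposition A is:

> *For all $k,n,F$ and $t\ge1$, there is a stable $t$-maximal subset of $A_t^k$.*

For Proposition B, also require a shift that embeds $S$, has domain $A_{t-1}\cap[0,n-1]$, and sends points of $A_s$ into $A_{s+1}$ for $s<t$. For Proposition C, take $k=4$ and $T\subseteq A_t^3$, adjoin $T\cap A_{s+1}^3$ in the test for $t$-maximality, and impose clause 3 for $x\in A_{t-1}$. These are explicitly $\Pi^0_1$ sentences.

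**Theorem 1.2.** *Each instance is equivalent to the assertion that its finite form holds for all $t$.*

*Proof.* Given an infinite solution, choose finite sets $A_0=B_0\subseteq B_1\subseteq\cdots$ as follows. For each $x\in B_s^k\setminus S$, put into $B_{s+1}$ the points of a forbidden copy that $x$ would complete. Also put in the $j$-images of points of $B_s$, where applicable. Add further points until each gap of $B_s$ has exactly $(r+1)|B_s|^k$ new points. The order isomorphism $B_t\to A_t$ gives a finite solution.

Conversely, solutions for $t+1$ restrict to solutions for $t$. König's lemma gives an infinite solution on the dense order $\bigcup_t A_t$. Apply Lemma 1.1. □

## 2. Large cardinals

Let $\lambda$ be regular and uncountable. It is *$r$-SRP* if every $f:[\lambda]^r\to2$ has a stationary homogeneous set.

It is *$r$-ineffable* if, whenever $f(C)\subseteq\min C$ for all $C\in[\lambda]^r$, there is a stationary $H$ such that $f(C)$ and $f(D)$ agree below $\min(C\cup D)$ for all $C,D\in[H]^r$. *Ineffable* means 1-ineffable.

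**Theorem 2.1** ([Ba75]; see [Fr98, Theorem 2.6]). *For $r\ge1$, a regular uncountable cardinal is $r$-ineffable if and only if it is $(r+1)$-SRP.*

SRP is ZFC together with, for each $r$, the axiom that a regular uncountable $r$-SRP cardinal exists. By [Fr98, Theorem 2.2], $r$-subtle cardinals give the same theory.

A cardinal $\lambda_0$ is *$r$-huge* if it is the critical point of an elementary embedding $J:V\to V'$, where $V'$ is transitive and closed under $\lambda_r$-sequences, and $\lambda_{i+1}=J(\lambda_i)$. HUGE is ZFC together with, for each $r$, the axiom that an $r$-huge cardinal exists.

**Theorem 2.2** ([Ka94, Theorem 24.8]). *An uncountable cardinal $\lambda_0$ is $r$-huge if and only if there are cardinals $\lambda_0<\dots<\lambda_r$ and a $\lambda_0$-complete normal fine ultrafilter on $\mathcal P(\lambda_r)$ that contains $\{x:\operatorname{ot}(x\cap\lambda_{i+1})=\lambda_i\}$ for each $i<r$.*

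## 3. Three dimensions

A *positive formula* is a finite disjunction of formulas $\exists\bar v\,\chi$, where $\chi$ is a conjunction of atoms and each variable of $\bar v$ occurs in an atom other than an equation or inequality. Up to equivalence, positive formulas are closed under conjunction and disjunction, and they include $x\le y$ and $x\ne y$.

Fix $k$ and $F$. Order $X=\mathrm{Ord}\times(Q\cap[0,1))$ lexicographically. Let $b_\xi=(\xi,0)$ and $X_\xi=\{x:x<b_\xi\}$. The *block* $\xi$ is the open interval $(b_\xi,b_{\xi+1})$.

A *template* over $X_\xi$ is a $k$-tuple whose entries are points of $X_\xi$ or blanks $*_1,\dots,*_p$, with each blank occurring. We fill the blanks with increasing points above the other entries, and write the result as $\sigma(u_1,\dots,u_p)$. A *task* is a positive formula about a $k$-ary relation, with parameters from $X$.

Fix a second ordering of $X$, a well-ordering, by comparing first the ordinal and then the position of the rational in a fixed enumeration. Well-order finite strings over $X$ and a countable alphabet by their latest entry from $X$, then by length, then lexicographically. This orders templates, tasks and finite sets of tuples. Those over $X_\xi$ form an initial segment.

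We build an $F$-free class $S\subseteq X^k$. Stage $\xi$ has three steps.

**(a)** Run through the one-blank templates $\sigma$ over $X_\xi$. Add $\sigma(b_\xi)$ whenever the set remains $F$-free.

**(b)** Handle the first task over $X_\xi$ not yet handled, if there is one. If it can be made true by adding finitely many tuples, each with greatest coordinate in block $\xi$, while remaining $F$-free, add the first such finite set.

**(c)** Run through all tuples with greatest coordinate in block $\xi$. Add each one whenever the set remains $F$-free.

Greedy constructions on such orders are used in [Fr11] and [Fr17]. Step (b) is what lets us dispense with large cardinals in dimension three.

**Lemma 3.1.** *For every $\xi$, the restriction of $S$ to $\{x:x\le b_\xi\}$ is maximal $F$-free on that interval.*

*Proof.* By the end of step (a) of stage $\xi$, every tuple from the interval has been considered, and no other tuple has been added. □

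Call a limit ordinal $\delta$ *closed* if all tasks over $X_\delta$ are handled before stage $\delta$. Every uncountable cardinal is closed, since a task over $X_\xi$ has at most $|\xi|+\aleph_0$ predecessors.

**Lemma 3.2.** *If $\delta$ is closed, every task over $X_\delta$ that is true in $S$ is true in $S\cap X_\delta^k$.*

*Proof.* Suppose the task is handled at stage $\xi<\delta$, and let a finite $Y\subseteq S$ witness it. Move the points of $Y$ above $b_\xi$ into block $\xi$, preserving their order, and fix all points $\le b_\xi$. The resulting set $Y'$ still witnesses the task. The union of $Y'$ with the set present after step (a) is order isomorphic to a subset of $S$, so it is $F$-free. Hence step (b) makes the task true. □

**Lemma 3.3.** *If $\delta<\delta'$ are closed and $\sigma$ is a one-blank template over $X_\delta$, then $\sigma(b_\delta)\in S\Leftrightarrow\sigma(b_{\delta'})\in S$.*

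*Proof.* Use induction on $\sigma$. The earlier templates are over $X_\delta$, and the same ones are accepted at both stages.

The tuple $\sigma(b_\delta)$ is rejected exactly when, for some earlier accepted $\sigma_1,\dots,\sigma_p$, the tuples $\sigma(b_\delta),\sigma_1(b_\delta),\dots,\sigma_p(b_\delta)$ can be completed to a forbidden copy by members of $S\cap X_\delta^k$. Since $b_\delta$ is above all other points involved, this is a task whose parameters are the entries of these templates. At $\delta'$ the condition is the same task, evaluated in $S\cap X_{\delta'}^k$. Apply Lemma 3.2. □

**Lemma 3.4.** *Let $\kappa$ be regular and uncountable. There is a club of closed ordinals $\alpha<\kappa$ such that, for every two-blank template $\sigma$ over $X_\alpha$ and every closed $\delta>\alpha$,*
$$\sigma(b_\alpha,b_\delta)\in S\iff\sigma(b_\kappa,b_{\kappa^+})\in S.$$

*Proof.* For club many $\alpha$ there is $Y\prec H(\kappa^{++})$ with $\kappa\in Y$ and $Y\cap\kappa=\alpha$. The transitive collapse of $Y$ fixes $\sigma$, sends $\kappa$ to $\alpha$, and sends $\kappa^+$ to some $\bar\delta$.

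Each decision in the construction depends only on finite configurations and the specified well-orderings. The recursion is therefore absolute for transitive models of ZFC without power set. Thus $\alpha$ and $\bar\delta$ are closed, and elementarity gives the equivalence for $\delta=\bar\delta$. Lemma 3.3, applied to $\sigma(b_\alpha,*)$, gives it for every closed $\delta>\alpha$. □

**Theorem 3.5.** *Proposition A holds for $k\le3$.*

*Proof.* Take $\kappa=\omega_1$, and fill blanks only with points $b_\alpha$ for $\alpha$ in the club of Lemma 3.4. For a template with one or two blanks, membership in $S$ does not depend on the filling, by Lemmas 3.3 and 3.4.

A template with three blanks has no other entries, so there are finitely many such templates. For each of them, Lemma 3.4 shows that membership depends only on the least point used. Choose $\alpha_1<\dots<\alpha_n$ in the club that give the same answers.

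Restrict $S$ to the points $\le b_{\alpha_n}$ and mark $b_{\alpha_i}$ as $i$. The restriction is stable. Lemmas 3.1 and 1.1 finish the proof. □

## 4. Proofs using large cardinals

**Theorem 4.1.** *Proposition A for $k=4$ follows from the existence of an ineffable cardinal, and also from its consistency with ZFC.*

*Proof.* Let $\kappa$ be ineffable. For $\alpha<\kappa$, let $Z_\alpha$ consist of the three-blank templates $\sigma$ over $X_\alpha$ with $\sigma(b_\alpha,b_\kappa,b_{\kappa^+})\in S$. Fix a bijection between $\kappa$ and the templates over $X_\kappa$. For club many $\alpha$, it identifies $\alpha$ with the templates over $X_\alpha$.

Ineffability gives a stationary subset of the club of Lemma 3.4 on which the $Z_\alpha$ cohere. On this set, membership is independent of the filling for templates with at most three blanks. For the finitely many templates with four blanks, it depends only on the least point used. Finish as in Theorem 3.5. Consistency suffices by Lemma 1.1. □

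The next proof is Friedman's argument for invariant maximality, followed by the usual Ehrenfeucht–Mostowski construction.

**Theorem 4.2.** Con(SRP) *implies Proposition B.*

*Proof.* Take a language with $<$, $S$ and Skolem functions, and add constants $e_1,e_2,\dots$. Let $\Gamma$ contain the Skolem axioms and say the following.

- The order is dense, with a least element below $e_1<e_2<\cdots$.
- $S$ is $F$-free, and is maximal on each interval $\{x:x\le e_i\}$.
- For each formula $\varphi$ without the new constants, and increasing tuples $\bar e,\bar e'$ of these constants of equal length, $\varphi(\bar u,\bar e)\Leftrightarrow\varphi(\bar u,\bar e')$ whenever $\bar u<\min(\bar e,\bar e')$.

Consider a finite part of $\Gamma$ whose tuples $\bar e$ have length at most $p$. Let $\lambda$ be $p$-ineffable, and Skolemize $(X_\lambda,<,S\cap X_\lambda^k)$. To $\alpha_1<\dots<\alpha_p$ assign the set of pairs $(\varphi,\bar u)$, with $\bar u$ from $X_{\alpha_1}$, for which $\varphi(\bar u,b_{\alpha_1},\dots,b_{\alpha_p})$ holds. On a club this is coded by a subset of $\alpha_1$. An infinite homogeneous subset of the club supplies the constants; shorter tuples are handled by adding dummy final variables.

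Thus SRP proves the consistency of each finite part of $\Gamma$. So Con(SRP) implies that $\Gamma$ is consistent.

Take a model generated by the $e_i$. By indiscernibility,
$$j\bigl(t(e_{i_1},\dots,e_{i_s})\bigr)=t(e_{i_1+1},\dots,e_{i_s+1})$$
defines an embedding. If $x=t(\bar e)<e_1$, indiscernibility with parameter $x$ gives $j(x)=x$. Indiscernibility also gives stability. Restrict to the points $\le e_n$ and apply Lemma 1.1. □

**Theorem 4.3.** Con(HUGE) *implies Proposition C.*

*Proof.* By Lemma 1.1, it suffices to prove the instance for $n,F$ from an $n$-huge embedding $J:V\to V'$. Let $\lambda_0<\lambda_1<\cdots$ be its critical sequence, and write $e_i=b_{\lambda_i}$.

Since $\lambda_0$ is inaccessible, there is a set $T_0$ of triples $(x,y,v)$ from $X_{\lambda_0}$, with $x,y<v$, such that every bounded binary relation on $X_{\lambda_0}$ is the fibre of $T_0$ over unboundedly many $v$.

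Build $S_0$ on $X_{\lambda_0}$ by steps (a) and (c), keeping $S_0\cup T_0$ $F$-free. The greatest point of a mixed pattern occurs in a quadruple. Hence a rejected quadruple with points $\le b_\xi$ completes a forbidden copy with all points $\le b_\xi$. So clause 1 holds on each such interval.

Put $S_{l+1}=J(S_l)$ and $T_{l+1}=J(T_l)$. Each structure end extends the preceding one: this is immediate for $l=0$, and then follows by applying $J$. Clause 1 is preserved in the same way. For $l\le n$, the fibre property of $T_l$ holds in $V$ by induction, because $V'$ contains all subsets of $X_{\lambda_n}^2$. Let $S,T$ be the unions. Then $J$ embeds both.

For $i_1<\dots<i_p$, we claim that
$$\sigma(e_{i_1},\dots,e_{i_p})\in S\iff\sigma(e_{i_1+1},\dots,e_{i_p+1})\in S$$
for all templates $\sigma$ over $X_{\lambda_{i_1}}$. If $i_1=0$, apply $J$. In general the claim is an absolute statement about finitely many $\lambda_i$ and a sufficiently late $S_l$. Applying $J$ to this statement raises every index by one, which proves the claim by induction on $i_1$.

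So we may raise any final segment of the indices in a filling by one. Any two fillings of a template can be brought to a common filling by such moves. This gives stability.

Restrict to the points $\le e_{n-1}$, and mark $e_{i-1}$ as $i$. Then $J$ induces a shift. For $1\le i\le n-2$, its graph on the points $\le e_{i-1}$ is bounded in $X_{\lambda_{i+1}}$. It is therefore the fibre of $T$ over a point between $e_i$ and $e_{i+1}$. Mark that point as $i+\frac32$. □

## 5. Independence proofs

### 5.1. Existence of pairing, maximal independent sets, and indiscernible pairs

Fix $n\ge8$. We read four relations from a set $S\subseteq Q[0,n]^4$.

| Relation | Order condition | Member of $S$ |
|---|---|---|
| $P(a,b,y,t)$ | $a,b<y<t$ | $(a,b,y,t)$ |
| $U(z,y,t)$ | $z<y<t$ | $(t,y,z,z)$ |
| $N(z,y,c,t)$ | $z<y<c<t$ | $(t,c,y,z)$ |
| $D(z,a,b,t)$ | $z<a<b<t$ | $(t,z,a,b)$ |

They use disjoint sets of order types. We call their instances *facts*, and call $t$ the *top* of the fact. Formulas now use these relations, $<$ and $=$, and also $T$ in the case of Proposition C. For positive $\theta$, let $\theta^{\le y}$ and $\theta^{<y}$ be the positive formulas obtained by restricting its quantifiers.

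A point $z$ is a *code* of $(a,b)$ if $P(a,b,z,t)$ for some $t$. It is a code *at* $y$ if some such $t$ is $\le y$. For $p\ge2$, a code at $y$ of $(s_0,\dots,s_p)$ is a code at $y$ of a pair $(s_0,z')$, where $z'$ is a code at $y$ of $(s_1,\dots,s_p)$.

Effectively enumerate all triples $(r_l,\theta_l,\eta_l)$, $l\ge1$, in which $r_l\ge2$ and $\theta_l(\bar v,\bar v')$ and $\eta_l(\bar v,a,b)$ are positive, with $\bar v,\bar v'$ of length $r_l$. Shorter tuples will be padded without comment.

Let $C_l(z,\bar v,y)$ be the positive formula saying that, for some $g<h$, the point $z$ is a code at $y$ of
$$(v_1,v_2,\underbrace{g,\dots,g}_{l},h,v_3,\dots,v_{r_l},g).$$
It implies $\bar v<z<y$.

We forbid the following configurations. Distinct variables may take equal values.

- **(R1)** $P(a,b,y,t)\wedge P(a',b',y,t')\wedge(a,b)\ne(a',b')$.
- **(R2)** $P(a,b,y,t)\wedge P(a,b,y',s)\wedge s\le y$.
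- **(R3)** $N(z,y,c,t)\wedge U(z,y,c)$.
- **(R4$_l$)** $U(z,y,t)\wedge U(z',y,t')\wedge C_l(z,\bar v,y)\wedge C_l(z',\bar v',y)\wedge\theta_l^{\le y}(\bar v,\bar v')$.
- **(R5$_l$)** $D(z,a,b,t)\wedge C_l(z,\bar v,a)\wedge\eta_l^{<t}(\bar v,a,b)$.

The displayed facts with top $t$ or $t'$ are the *leading* facts. Every other fact in a violation, including any instance of $T$, has all its points below $t$. We will repeatedly use the consequence:

> In a violation within $Q[0,n]$, a fact with top $n$ can occur only as a leading fact.

Put each rule in disjunctive form and split it according to the order type of its variables. Every variable occurs in a relation atom, so the rule amounts to forbidding finitely many patterns. The greatest point of each occurs in a leading fact, as mixed patterns require. Let $F_m$ be the set of patterns obtained using $l\le m$.

For the rest of this section, $S$ is stable and maximal $F_m$-free, relative to $T$ if $T$ is present.

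**Lemma 5.1.**

1. *A point codes at most one pair. If $C_l(z,\bar v,y)$, then $z$ determines $l$ and $\bar v$.*
2. *If $0<y<n$ is not a code, every pair below $y$ has a code at $y$. Hence, for all $l$ and $\bar v<y$, some $z$ satisfies $C_l(z,\bar v,y)$.*
3. *If $y$ codes $(a,b)$, then $P(a,b,y,i)$ for every integer $i$ with $y<i\le n$.*
4. *None of $1,\dots,n-2$ is a code.*

*Proof.* (1) By (R1), we can read off first components one after another. The length of the run of $g$'s gives $l$, and $l$ gives the length of the sequence.

(2) Let $a,b<y$. Since $P(a,b,y,n)$ fails, adding it violates (R1) or (R2). The first would make $y$ a code. The second provides a code of $(a,b)$ at $y$. Iterating gives codes of sequences, and density supplies $g<h<y$.

(3) Suppose $P(a,b,y,t)$. If adding $P(a,b,y,n)$ produced a violation, replacing that leading fact by $P(a,b,y,t)$ would give a violation already present. So $P(a,b,y,n)$ holds. Now use stability.

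(4) If such an $i$ coded $(a,b)$, we would have $P(a,b,i,i+1)$ by (3), and $P(a,b,i+1,i+2)$ by stability. This violates (R2). □

Call $c$ *good* if $0<c<n$, $c$ is not a code, and $U(z,y,c)\Leftrightarrow U(z,y,n)$ for all $z<y<c$. Let $\mathrm{Bad}(c)$ be the positive formula
$$\exists a,b,t\;P(a,b,c,t)\ \vee\ \exists z,y,s,t\,\bigl(U(z,y,s)\wedge N(z,y,c,t)\bigr).$$

**Lemma 5.2.**

1. *$U(z,y,t)$ implies $U(z,y,n)$.*
2. *The integers $1,\dots,n-2$ are good.*
3. *If $\beta\le n$ is an integer and $0<c<\beta$, then $c$ is good if and only if $\mathrm{Bad}^{\le\beta}(c)$ fails.*

*Proof.* For (1), replace a leading fact as in Lemma 5.1(3). Part (2) follows from Lemma 5.1(4) and stability.

If $\mathrm{Bad}(c)$ holds, then $c$ is not good, by (1) and (R3). Conversely, suppose $c$ is not good. If it is a code, use Lemma 5.1(3). Otherwise (1) gives $z<y<c$ with $U(z,y,n)$ and not $U(z,y,c)$. Maximality gives $N(z,y,c,n)$. Stability then gives $U(z,y,\beta)$ and $N(z,y,c,\beta)$. □

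Define
$$R_l(\bar v,y,t)\iff\exists z\,\bigl(C_l(z,\bar v,y)\wedge U(z,y,t)\bigr),\qquad I_l(y)=\{\bar v:R_l(\bar v,y,n)\}.$$
Then $R_l(\bar v,y,t)$ implies $\bar v\in I_l(y)$. The converse holds when $t>y$ is good or an integer.

Given $l$ and $y$, call a set of $r_l$-tuples below $y$ *independent* if no members $\bar v,\bar v'$, equal or not, satisfy $\theta_l^{\le y}(\bar v,\bar v')$.

**Lemma 5.3.** *Let $l\le m$ and let $y$ be good. Then $I_l(y)$ is a maximal independent set. If $C_l(z,\bar v,y)$, then $U(z,y,n)\Leftrightarrow\bar v\in I_l(y)$.*

*Proof.* Independence is (R4$_l$). Suppose that $I_l(y)\cup\{\bar v\}$ is independent, and take any $z$ with $C_l(z,\bar v,y)$. There is one by Lemma 5.1(2).

If $U(z,y,n)$ failed, adding it would violate some (R4$_{l'}$). By Lemma 5.1(1), $l'=l$ and the tuple attached to this fact is $\bar v$. The other leading fact is either the same fact or an old one, so its tuple belongs to $I_l(y)\cup\{\bar v\}$. This contradicts independence. Hence $U(z,y,n)$ holds, and both claims follow. □

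**Lemma 5.4.** *Let $l\le m$. Let $\alpha<\beta$ and $\alpha'<\beta'$ be positive integers less than $n$, and let $\bar v<\min(\alpha,\alpha')$. Then*
$$\eta_l^{<n}(\bar v,\alpha,\beta)\iff\eta_l^{<n}(\bar v,\alpha',\beta').$$

*Proof.* Choose $z$ with $C_l(z,\bar v,\min(\alpha,\alpha'))$. By (R5$_l$), maximality and Lemma 5.1(1), $D(z,\alpha,\beta,n)$ holds exactly when the left side fails. Likewise $D(z,\alpha',\beta',n)$ holds exactly when the right side fails. These two facts are tail equivalent. □

Let $\Theta_n$ be the first order theory saying that the order is dense with endpoints $0,n$, that $0<1<\dots<n$, that $S$ is stable, and that Lemmas 5.1–5.4 hold for every $l$. Obtain $\Theta_n^B$ by adding a shift that embeds $S$. Obtain $\Theta_n^C$ by including $T$ throughout and adding clauses 2 and 3 of Proposition C.

By compactness, Propositions A and B for $k=4$, and Proposition C, imply the consistency of the respective theories. From now on we work in an arbitrary model of $\Theta_n$. The word *integer* refers to its marked points $1,\dots,n$.

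### 5.2. Existence of codes and coherent witnesses for bounded formulas

For positive $\theta(\bar v)$, choose $l$ such that $\theta_l$ is $\bar v=\bar v'\wedge\theta(\bar v)$, and write $\theta^-(\bar v,y,t)$ for $R_l(\bar v,y,t)$. For good $y$, Lemma 5.3 gives
$$I_l(y)=\{\bar v<y:\neg\theta^{\le y}(\bar v)\}.$$
So $\theta^-$ expresses a negation by a positive formula.

Put $G(c,b)\equiv\exists t\,\mathrm{Bad}^-(c,b,t)$. For integers $\beta\le n-2$ and $0<c<\beta$, Lemma 5.2 gives
$$c\text{ is good}\iff\mathrm{Bad}^-(c,\beta,\beta+1)\iff G^{<n}(c,\beta).\tag{$*$}$$

**Lemma 5.5.** *The good points are cofinal below each integer $\beta\le n-3$.*

*Proof.* Let $x<\beta$. The formula $\exists c\,(x<c\wedge G(c,a))$, with quantifiers restricted below $n$, holds for $a=\beta+1$, with $c=\beta$. Apply Lemma 5.4 to the pairs $(\beta+1,n-1)$ and $(\beta,n-1)$, and use $(*)$. □

A formula is *bounded* if its quantifiers have the form $\exists u<v$ or $\forall u<v$. A *chain above* $\bar x$ is a sequence of good points $c_1<\dots<c_d$ with $\bar x<c_1$.

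**Lemma 5.6.** *For each bounded $\varphi(\bar x)$ there are $d\ge1$ and a positive $\varphi^+(\bar x,c_1,\dots,c_d)$ such that, for every chain $\bar c$ above $\bar x$ and every $y\ge c_d$,*
$$\varphi(\bar x)\iff(\varphi^+)^{\le y}(\bar x,\bar c).$$

*Proof.* Use induction on $\varphi$. Atoms need no change. For a conjunction, use initial segments of one sufficiently long chain.

For $\exists u<x_i\;\psi$, take $\exists u,z,s\,(u<x_i\wedge P(u,u,z,s)\wedge\psi^+)$. The extra atom makes the formula positive, and it has witnesses $z,s\le c_1$.

For $\neg\psi$, where $\psi^+$ uses a chain of length $d$, take
$$(\psi^+)^-\bigl((\bar x,c_1,\dots,c_d),\,c_{d+1},\,c_{d+2}\bigr).$$
Its quantifiers are bounded by $c_{d+1}$. Since $c_{d+1}$ and $c_{d+2}$ are good, it holds exactly when $(\psi^+)^{\le c_{d+1}}$ fails. □

Let $M=[0,n-3)$. A *class* is a relation on $M$ defined by a bounded formula with parameters from $M$. It is *small* if its points are bounded in $M$.

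For $q=(p,y,t)\in M^3$, let $[q]$ be the relation
$$\{(u,v):\exists z,z',s,s'\le y\;\bigl(P(v,p,z',s')\wedge P(u,z',z,s)\wedge U(z,y,t)\bigr)\}.$$
We call $q$ a *name* for $[q]$. Membership in $[q]$ is a bounded formula in $u,v,q$, and $[q]\subseteq[0,y)^2$. Unary classes are named through their diagonals.

**Lemma 5.7.** *Every small binary class has a name.*

*Proof.* Let the class be $\{(u,v):u,v<c\wedge\varphi(u,v,\bar w)\}$. By Lemma 5.5, choose in $M$ a sufficiently long chain $\bar c$ above $c,\bar w$, and good $y<t$ above $\bar c$. Let $\theta(u,v,c,\bar w,\bar c)$ be
$$c\le u\ \vee\ c\le v\ \vee\ (\neg\varphi)^+,$$
and let $l$ be the index used for $\theta^-$.

Choose a code $p$ at $y$ of $(g,\dots,g,h,c,\bar w,\bar c,g)$, with $g<h<y$ and $l$ initial copies of $g$. For all $u,v<y$, there are $z,z',s,s'\le y$ satisfying the two $P$-atoms above. Every such $z$ satisfies $C_l(z,(u,v,c,\bar w,\bar c),y)$. By Lemma 5.3, $(p,y,t)$ is a name for the class. □

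**Lemma 5.8.** *Every small class equivalence relation has a class transversal.*

*Proof.* We may assume that the relation is defined on $[0,c)$, by $\varphi(u,u',\bar w)$. Choose $\bar c,y,t$ as before. Consider tuples $(u,c,\bar w,\bar c)$. Let $\theta_l$ say that two tuples agree except in their first entries $u,u'$, that these are distinct and less than $c$, and that $\varphi^+(u,u',\bar w,\bar c)$ holds.

By Lemma 5.3, $\{u<c:R_l((u,c,\bar w,\bar c),y,t)\}$ is a maximal set of pairwise inequivalent points. Its definition is bounded. □

**Lemma 5.9.** *Let $\varphi(\bar x,a,\bar w)$ be bounded. For integers $\alpha<\beta\le n-3$ and $\bar x<\alpha$, one can choose a witness $f(\bar x,\alpha,\beta)$ to $\exists\bar w<\beta\;\varphi(\bar x,\alpha,\bar w)$, whenever there is one, with the following property. For every bounded $\psi$, the truth of*
$$f(\bar x,\alpha,\beta)\text{ is defined and }\psi(\bar u,\alpha,f(\bar x,\alpha,\beta))$$
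*is the same for all such pairs $\alpha<\beta$ with $\bar x,\bar u<\alpha$.*

*Proof.* Consider tuples $(\bar x,a,\bar w,\bar c)$. Let $\theta_l$ hold of two distinct tuples when they have the same $\bar x,a$. Let it hold of a tuple and itself when at least one of the following holds:

- $\bar c$ is not an increasing sequence above $\bar x,a,\bar w$;
- $\mathrm{Bad}(c_i)$ for some $i$;
- $(\neg\varphi)^+(\bar x,a,\bar w,\bar c)$.

This formula is positive. Evaluate it at $y=\beta$. By Lemmas 5.2(3) and 5.6, a single tuple below $\beta$ is independent exactly when $\bar c$ is a chain above its other entries and $\varphi$ holds. By Lemmas 5.3 and 5.5, $I_l(\beta)$ has exactly one member beginning with $\bar x,\alpha$ if a witness exists, and none otherwise. Let $f(\bar x,\alpha,\beta)$ be its $\bar w$-part.

By $(*)$ and Lemmas 5.5 and 5.6, the displayed statement is equivalent to $\eta^{<n}(\bar x,\bar u,\alpha,\beta)$, where $\eta$ is the positive formula
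$$\exists\bar w,\bar c,t,\bar e\;\Bigl(R_l((\bar x,a,\bar w,\bar c),b,t)\wedge\bar u,a,\bar w<e_1<\dots<e_d\wedge\bigwedge_iG(e_i,b)\wedge\psi^+(\bar u,a,\bar w,\bar e)\Bigr).$$
Apply Lemma 5.4. □

In particular, the truth of a bounded $\psi(\bar u,\alpha)$ is the same for all integers $\alpha\le n-4$ above $\bar u$. The comparisons in the next proof adapt those of [Fr98, Lemmas 5.75 and 5.86].

**Lemma 5.10.** *Let $\alpha\le n-5$ be an integer and let $c<\alpha$.*

1. *Every class contained in $[0,c)^2$ has a name below $\alpha$.*
2. *There is $c'<\alpha$ such that all these classes have names below $c'$.*
3. *For every class $R\subseteq[0,c)\times[0,\alpha)$, there is $c'<\alpha$ such that $R\cap([0,c)\times[0,c'))$ has the same domain as $R$.*

*Proof.* (1) Apply Lemma 5.9 to the formula $\varphi(c,a,q)$ saying that $[q]\subseteq[0,c)^2$ and that $[q]$ has no name below $a$. If (1) fails, Lemma 5.7 gives a witness at the pair $(\alpha,n-3)$. Hence there are chosen witnesses $q_1$ at $(\alpha,\alpha+1)$ and $q_2$ at $(\alpha+1,\alpha+2)$.

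For $u,v<c$, Lemma 5.9 gives $(u,v)\in[q_1]\Leftrightarrow(u,v)\in[q_2]$. So $q_1$ is a name for $[q_2]$ below $\alpha+1$, a contradiction.

(2) Consider the bounded statement: for some $c'<a$, every relation on $[0,c)$ with a name below $a$ has a name below $c'$. By (1), it holds for $a=\alpha+1$, with $c'=\alpha$. It therefore holds for $a=\alpha$. Combine this with (1).

(3) Let $\varphi(c,a,q)$ say that $[q]$ is a counterexample with $a$ in place of $\alpha$. If (3) fails, obtain chosen witnesses $q_1,q_2$ as in (1). By Lemma 5.9, $[q_1]$ and $[q_2]$ have the same domain and agree on $[0,c)\times[0,\alpha)$. Thus $c'=\alpha$ works for $[q_2]$, a contradiction. □

### 5.3. Construction of models of set theory

We use the standard representation of sets by pointed graphs modulo bisimulation; see [Ac88].

A *picture* is a tuple $(q,a)\in M^4$ such that every nonempty subclass of the field of $[q]$ has a $[q]$-minimal element. Its *root* is $a$. A *bisimulation* between two relations is a small class $B$ such that, whenever $B(x,x')$, each predecessor of $x$ is $B$-related to a predecessor of $x'$, and conversely.

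Write $\pi\approx\pi'$ if some bisimulation relates the roots of the pictures $\pi,\pi'$. Write $\pi\mathrel\varepsilon(q,a)$ if $\pi\approx(q,b)$ for some predecessor $b$ of $a$. Identities, converses and compositions of bisimulations show that $\approx$ is an equivalence relation respected by $\varepsilon$.

For an integer $\alpha\le n-5$, let $W_\alpha$ consist of the pictures below $\alpha$, modulo $\approx$, with membership $\varepsilon$. A bisimulation can be restricted to the two fields and roots. So by Lemma 5.10(1), the class quantifiers in these definitions may range over names below $\alpha$. Thus **$W_\alpha$ is defined by bounded formulas with the sole parameter $\alpha$, and the formulas do not depend on $\alpha$.**

**Lemma 5.11.** *Let $c<\alpha\le n-5$, and let $Y$ be a class of pictures below $c$. Some element of $W_\alpha$ has as its members exactly the elements represented in $Y$.*

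*Proof.* Increase $c$ so that it is good. Take as nodes $c$ and the codes at $c$ of sequences $(q,a,x)$, where $(q,a)\in Y$ and $x<c$. Make each code of $(q,a,x)$ a predecessor of each code of $(q,a,x')$ when $(x,x')\in[q]$. Make the codes of the sequences $(q,a,a)$ predecessors of $c$. This relation is a class, and it has a name below $\alpha$ by Lemma 5.10(1).

Given a class of nodes containing a node other than $c$, fix a pair $(q,a)$ that occurs in it. Among its nodes with this pair, take one whose $x$ is $[q]$-minimal. That node is minimal in the class. So we have a picture with root $c$.

For each fixed $(q,a)\in Y$, decoding is a bisimulation with $[q]$. Hence the picture has the required members. □

**Lemma 5.12.** *Each $W_\alpha$ satisfies ZFC. If $\alpha<\beta\le n-5$, then $W_\alpha=(V_{\kappa_\alpha})^{W_\beta}$ for a cardinal $\kappa_\alpha$ that is inaccessible in $W_\beta$.*

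*Proof.* Formulas about $W_\alpha$ translate into bounded formulas. The members of $(q,a)$, and their members, have pictures $(q,b)$ with a common bound below $\alpha$. So Lemma 5.11 gives Separation, Pairing and Union. Together with Lemma 5.10(3), applied to bounds for witnessing pictures, it gives Collection.

*Extensionality.* Suppose $(q,a)$ and $(q',a')$ have the same members. Relate nodes $x,x'$ when $(q,x)\approx(q',x')$, and also relate $a$ to $a'$. This is a bisimulation.

*Foundation.* For nonempty $(q,a)$, take a $[q]$-minimal node $x$ with $(q,x)\mathrel\varepsilon(q,a)$. The two sets have no common member.

*Power Set.* Fix $c$ with $q,a<c<\alpha$. Each subset of $(q,a)$ has a picture with root $c$ and relation $[q]\cup(Y\times\{c\})$, where $Y$ is a class of predecessors of $a$. By Lemma 5.10(2), these pictures can be taken below a common bound less than $\alpha$. Apply Lemma 5.11 to the pictures below that bound that represent subsets of $(q,a)$.

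*Choice.* Let $(q,a)$ be a family of disjoint nonempty sets. On the predecessors of predecessors of $a$, call two nodes equivalent if they represent elements of the same member of the family. Lemmas 5.8 and 5.11 give a choice set.

*Infinity.* Fix a good $c<\alpha$. By Lemma 5.8, there is a class function $s$ choosing, for each $x<c$, a code at $c$ of $(x,x)$. It maps $[0,c)$ injectively into $(0,c)$. Let $\Omega$ be the intersection of the subclasses of $[0,c)$ that contain $0$ and are closed under $s$. It is a class by Lemma 5.10(1).

The relation $\{(x,s(x)):x\in\Omega\}$ is well-founded, since the complement in $\Omega$ of a subclass with no minimal element contains $0$ and is closed under $s$. Apply Lemma 5.11 to its pictures with roots in $\Omega$. We obtain a set containing $\emptyset$ and closed under singletons.

Finally let $\alpha<\beta$. Then $W_\alpha$ is transitive in $W_\beta$, and it is a set there by Lemma 5.11. Lemmas 5.10(3) and 5.11 allow arbitrary parameters from $M$. Hence $W_\alpha$ contains every subset in $W_\beta$ of one of its members. It also contains the range of every function in $W_\beta$ from one of its members into $W_\alpha$. So $W_\beta$ regards $W_\alpha$ as a Grothendieck universe containing an infinite set, that is, as $V_\kappa$ for an inaccessible $\kappa$. □

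### 5.4. Existence of large cardinals in these models

Now suppose the model also has a shift $j$ that embeds its relations.

**Lemma 5.13.** *For each integer $\alpha\le n-6$, the shift induces an elementary embedding $\hat\jmath:W_\alpha\to W_{\alpha+1}$. It fixes $W_1$ pointwise, and $\hat\jmath(\kappa_i)=\kappa_{i+1}$ for $1\le i<\alpha$.*

*Proof.* The shift preserves true positive formulas whose parameters and witnesses lie in its domain. If $c\in M$ is good, then $\mathrm{Bad}^-(c,n-3,n-2)$ holds. Hence $\mathrm{Bad}^-(j(c),n-2,n-1)$ holds, and $j(c)$ is good by $(*)$.

Let $\varphi(\bar x)$ be a true bounded formula with $\bar x$ in $M$. Choose a chain $\bar c$ above $\bar x$ in $M$. Then $j(\bar c)$ is a chain above $j(\bar x)$, and $j$ preserves $\varphi^+(\bar x,\bar c)$. Lemma 5.6 gives $\varphi(j(\bar x))$. The same applies to $\neg\varphi$.

Since $j(\alpha)=\alpha+1$, applying $j$ to pictures gives the elementary embedding. Pictures below $1$ are fixed. The assertion that a picture represents $W_i$ in $W_\alpha$ is bounded in the parameters $i,\alpha$. So $\hat\jmath(W_i)=W_{i+1}$. □

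The next proof is the classical argument for homogeneous sets in a normal measure.

**Lemma 5.14.** *In every model of $\Theta_8^B$, the structure $W_2$ satisfies* SRP.

*Proof.* Use $\hat\jmath:W_2\to W_3$, and put $\kappa=\kappa_1$. Call $A\subseteq\kappa$ in $W_2$ *large* if $\kappa\in\hat\jmath(A)$. Large sets are nonempty and are closed under finite intersections. A club $C$ is large, because $\hat\jmath(C)$ is closed and $\hat\jmath(C)\cap\kappa=C$. So large sets are stationary.

Let $H(r)$ say that every $f:[\kappa]^r\to2$ in $W_2$ has a large homogeneous set. Clearly $H(0)$ holds. Assume $H(r)$, and let $f:[\kappa]^{r+1}\to2$. In $W_3$ define
$$g(s)=\hat\jmath(f)(s\cup\{\kappa\}),\qquad s\in[\kappa]^r.$$
Then $g\in W_2$ by Lemma 5.12. Since $\hat\jmath(g)$ agrees with $g$ on $[\kappa]^r$, the set
$$A=\{\xi<\kappa:\ f(s\cup\{\xi\})=g(s)\text{ for all }s\in[\xi]^r\}$$
is large. Its intersection with a large $g$-homogeneous set is $f$-homogeneous. This proves $H(r+1)$.

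Thus $H(r)$ holds for each standard $r$, and $\kappa$ is $r$-SRP in $W_2$. □

**Lemma 5.15.** *For $n\ge10$, in every model of $\Theta_n^C$, the cardinal $\kappa_1$ is $(n-9)$-huge in $W_{n-5}$.*

*Proof.* Put $\alpha=n-7$. The graph of $j$ on $[0,\alpha]$ is a class, since it is the fibre of $T$ over $\alpha+\frac32\in M$. So the pictures below $\alpha+1$ that represent pairs $\langle x,\hat\jmath(x)\rangle$, with $x\in W_\alpha$, form a class. By Lemma 5.11, the embedding $\hat\jmath:W_\alpha\to W_{\alpha+1}$ is represented by a function $e\in W_{\alpha+2}=W_{n-5}$.

In that model put $\lambda=\kappa_{\alpha-1}$, and form the set
$$\mathcal U=\{Y\subseteq\mathcal P(\lambda):e[\lambda]\in e(Y)\}.$$
All subsets of $\mathcal P(\lambda)$, and all $\lambda$-sequences of them, lie in the domain of $e$. Elementarity therefore shows that $\mathcal U$ is a $\kappa_1$-complete normal fine ultrafilter.

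For $1\le i<\alpha-1$, the set $e[\lambda]\cap e(\kappa_{i+1})$ has order type $\kappa_{i+1}=e(\kappa_i)$. Hence $\{x:\operatorname{ot}(x\cap\kappa_{i+1})=\kappa_i\}\in\mathcal U$. By Theorem 2.2, $\kappa_1$ is $(\alpha-2)$-huge. □

**Proof of the Main Theorem.** Clause 1 is Theorem 3.5. The implications from consistency statements are Theorems 4.1–4.3. Proposition C gives a model of every $\Theta_n^C$, so Lemma 5.15 gives Con(HUGE).

It remains to choose $F^*$. Fix a finite fragment $Z$ of ZFC sufficient to handle satisfaction for set structures, to prove that $V_\kappa$ satisfies ZFC for inaccessible $\kappa$, and to prove that the $r$-SRP property of a smaller cardinal is absolute to $V_\kappa$. By Lemma 5.12, $\Theta_8$ proves the single sentence saying that $W_3$ satisfies $Z$ and has inaccessibles $\kappa_1<\kappa_2$, with $W_2=V_{\kappa_2}$.

In Lemma 5.14, $H(r)$ is one formula, with $r$ ranging over the natural numbers of $W_2$. These are all fixed by $\hat\jmath$. That proof shows that $\Theta_8^B$ proves the three sentences
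$$H(0),\qquad\forall r\,\bigl(H(r)\to H(r+1)\bigr),\qquad\forall r\,\bigl(H(r)\to\kappa_1\text{ is }r\text{-SRP}\bigr).$$

Formal proofs of these four sentences use Lemmas 5.1–5.4 only for $l$ up to some $m$. Such an $m$ can be found by searching for the proofs. Put $F^*=F_m$.

A stable maximal $F^*$-free subset of $Q[0,8]^4$ then makes $W_2$ a model of ZFC with an inaccessible cardinal. If a shift embeds it, then $H(r)$ holds for every standard $r$, and $W_2$ is a model of SRP. □

**Corollary 1.** *If ZFC is consistent, it proves Proposition A in dimension $k$ if and only if $k\le3$.*

*Proof.* Use the Main Theorem and the second incompleteness theorem. For $k>4$, repeating the last coordinate turns each four-dimensional instance into a $k$-dimensional one, whose solutions restrict to solutions of the original. □

**Corollary 2.** *Every extension of ZFC that proves the finite form of Proposition C interprets* HUGE. *In particular, this $\Pi^0_1$ sentence cannot be proved from ZFC and a supercompact cardinal, if that theory is consistent.*

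*Proof.* By Theorem 1.2 and the Main Theorem, such an extension proves Con(HUGE). The formalized completeness theorem gives the interpretation. A huge cardinal yields a set model of ZFC with a supercompact cardinal [Ka94, §24], so the last assertion follows from the second incompleteness theorem. □

## References

[Ac88] P. Aczel, *Non-Well-Founded Sets*, CSLI Lecture Notes 14, 1988.

[Ba75] J. Baumgartner, Ineffability properties of cardinals I, in *Infinite and Finite Sets*, Colloq. Math. Soc. János Bolyai 10, North-Holland, 1975, 109–130.

[Ch26] Y. Cheng, The limits of arithmetical pluralism: incompleteness, large cardinals, and graded non-pluralism, arXiv:2609.22797.

[Fr98] H. Friedman, Finite functions and the necessary use of large cardinals, *Ann. of Math.* 148 (1998), 803–893.

[Fr09] H. Friedman, Greedy sets and huge cardinals 1, FOM posting 379, December 2009.

[Fr11] H. Friedman, Invariant maximal cliques and incompleteness, manuscript, October 2011.

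[Fr12a] H. Friedman, Invariant maximal squares, FOM posting 474, January 2012.

[Fr12b] H. Friedman, Embedded maximal cliques 6, FOM posting 504, October 2012.

[Fr16] H. Friedman, Pi01 incompleteness/SRP,HUGE, FOM posting 653, February 2016.

[Fr17] H. Friedman, Concrete mathematical incompleteness: basic emulation theory, manuscript, 2017; in *Hilary Putnam on Logic and Mathematics*, Springer, 2018.

[Ka94] A. Kanamori, *The Higher Infinite*, Springer, 1994.

[PH77] J. Paris and L. Harrington, A mathematical incompleteness in Peano arithmetic, in *Handbook of Mathematical Logic*, North-Holland, 1977, 1133–1142.
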